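# A one-page proof of the Badr–Bernicot Calderón–Zygmund decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badr and Bernicot proved a Calderón–Zygmund decomposition for Sobolev functions on a doubling manifold, in which averages over balls are replaced by abstract operators. We give a short, complete proof for the full range of exponents. It rests on one inclusion between balls and one product-rule inequality, used twice. It needs no auxiliary maximal operator, no quoted Whitney theorem and no distributional formula for the gradient of the good part. The constants do not depend on the exponents.

## 1. The theorem

Let $M$ be a complete connected Riemannian manifold with distance $d$ and measure $\mu$. Assume that $\mu(M)=\infty$ and that
$$\mu(2B)\le C_D\,\mu(B)\qquad\text{for every ball }B .$$
Balls are open, $r_B$ is the radius of $B$, and $tB$ is the concentric ball of radius $tr_B$. For $1\le s\le\infty$, with $1/\infty=0$, write
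$$
Du=|u|+|\nabla u|,\qquad
\langle u\rangle_{s,B}=\mu(B)^{-1/s}\|u\|_{L^s(B)},\qquad
\mathcal M_su(x)=\sup_{B\ni x}\langle u\rangle_{s,B}.
$$
The space $W^{1,s}$ consists of the $u\in W^{1,1}_{\rm loc}$ with $\|Du\|_s<\infty$. This norm is within a factor $2$ of $\|u\|_s+\|\nabla u\|_s$.

**Theorem** (Badr–Bernicot [BB, Theorem 3.3]). *Let $1\le q\le p<r\le\infty$ and $f\in W^{1,p}$. Suppose that to each ball $B$ is assigned a function $A_Bf\in W^{1,1}_{\rm loc}$, such that*
$$\langle f-A_Bf\rangle_{q,B}\le C_0\,r_B\,\sup_{t\ge1}\langle Df\rangle_{q,tB},\tag{H1}$$
$$\langle D(A_Bf)\rangle_{r,B}\le C_0\,\inf_B\mathcal M_q(Df),\tag{H2}$$
$$\langle A_Bf-A_{B'}f\rangle_{r,B}\le C_0\,r_B\,\inf_B\mathcal M_q(Df)\quad\text{whenever }B\subset B'\subset2B.\tag{H3}$$
*Then for every $\alpha>0$ there are at most countably many balls $Q_i$, and functions $b_i\in W^{1,q}$ and $g\in W^{1,r}$, such that $f=g+\sum_ib_i$ and*
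$$\sum_i\mathbf 1_{Q_i}\le C,\qquad \sum_i\mu(Q_i)\le C\alpha^{-p}\|Df\|_p^p,\tag{i}$$
$$\operatorname{supp}b_i\subset Q_i,\qquad \|Db_i\|_q\le C\alpha\,\mu(Q_i)^{1/q},\tag{ii}$$
$$\|Dg\|_{L^r(\bigcup_iQ_i)}\le C\alpha\,\mu\Big(\bigcup_iQ_i\Big)^{1/r},\qquad \|Dg\|_r\le C\alpha^{1-p/r}\|Df\|_p^{p/r}.\tag{iii}$$
*The constant $C$ depends only on $C_D$ and $C_0$.*

These are all the conclusions of [BB, Theorem 3.3], and the hypotheses follow from those of [BB, Definition 3.2]. Condition (H1) is the Poincaré inequality relative to $(A_B)$, and (H2) is off-diagonal estimate (b).

Off-diagonal estimate (a) concerns balls $B\subset B'\subset NB$ for a fixed integer $N$, and takes both the norm and the infimum over $NB$. For every $N\ge2$ it implies (H3). The value $N=1$ would make (a) vacuous. It is not the intended meaning in [BB], whose proof uses (a) to compare distinct balls.

## 2. Earlier proofs, and what is new

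Auscher [A1] introduced the decomposition on $\mathbb R^n$, with $A_Bf$ constant and $r=\infty$. Auscher and Coulhon [AC] extended it to doubling manifolds with the classical Poincaré inequality, and Badr [B] treated inhomogeneous spaces. The only proof of the theorem above that I know is the one in [BB].

That proof derives a global formula for $\nabla g$ which contains the singular distribution $\nabla\mathbf 1_\Omega$, where $\Omega=\bigcup_i Q_i$. For its justification, [BB, Remark 3.5] refers to Auscher's note [A2], which renormalises a double series of distributions. The same boundary issue is treated in the appendix of [DR].

In the Euclidean theory of Lipschitz truncation, the issue is avoided by summing the bad parts in norm; see [BDS, BDG]. That is the simplest treatment I know, and I use the device here.

I also keep Auscher's scheme of modifying $f$ on a level set of a maximal function. Maximal disjoint families are the usual source of Whitney-type covers [CW]. Subtracting a local reference function goes back to Whitney. The telescoping cutoffs below are a variant of the textbook construction in [R, Theorem 2.13].

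The contribution is a shorter proof. Inserting norm convergence into [BB] would remove the distributional argument, but would leave the following four steps. Each is shortened or removed here.

1. **Comparing neighbours.** The proof in [BB] compares the operators on dilates of two neighbouring Whitney balls. These need not be nested, so an additional comparison argument is implicit. We attach two balls $S_i\subset R_i$ to each centre, so that
$$S_j\subset R_i\subset 2S_j\qquad\text{for all neighbours }i,j.$$
This is exactly the configuration in (H3), which then applies directly.

2. **The cover and the partition of unity.** Both are quoted in [BB]. Here the same inclusion gives bounded overlap in one line, and the partition of unity is an explicit formula.

3. **The estimates.** In [BB] there are separate estimates for $b_i$, $\nabla b_i$, $g$ and two series occurring in $\nabla g$. Here the single inequality (3) replaces them. It is used once in $L^q$ and once in $L^r$.

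4. **The second maximal operator.** The operator $M_{\mathcal A,q}$ of [BB] and its mapping properties are not needed.

Besides the product rule and the completeness of $W^{1,1}$, the proof uses two textbook facts about doubling measures [H, Theorems 2.2 and 1.8]:

* the maximal inequality $\mu\{\mathcal M_1u>\lambda\}\le C\lambda^{-1}\|u\|_1$, with $C=C(C_D)$;
* Lebesgue's differentiation theorem, in the form $|u|\le\mathcal M_qu$ almost everywhere.

## 3. Proof

We write $\lesssim$ for inequalities whose constant depends only on $C_D$ and $C_0$.

### Step 1. The balls

Let $\Omega$ be the open set $\{\mathcal M_q(Df)>\alpha\}$, and let $F=M\setminus\Omega$. Since $\mathcal M_q\le\mathcal M_p$, the two facts above give
$$\mu(\Omega)\lesssim\alpha^{-p}\|Df\|_p^p,\qquad Df\le\alpha\ \text{ a.e. on }F.\tag{1}$$
In particular $F\neq\emptyset$. Put $\rho(x)=d(x,F)/100$, a $\frac1{100}$-Lipschitz function.

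Choose a maximal disjoint family of balls $B_i=B(x_i,\rho_i)$ with $x_i\in\Omega$ and $\rho_i=\rho(x_i)$. By separability it is at most countable, and we index it by $i=1,2,\dots$. Set
$$Q_i=5B_i,\qquad S_i=200B_i,\qquad R_i=300B_i .$$
Then $Q_i\subset\Omega$, while $S_i$ and $R_i$ meet $F$.

If $x\in\Omega$, then $B(x,\rho(x))$ meets some $B_i$ by maximality. Thus
$$d(x,x_i)<\rho(x)+\rho_i\le2\rho_i+d(x,x_i)/100,$$
so $x\in3B_i$. Hence $\Omega=\bigcup_i3B_i=\bigcup_iQ_i$.

Write $i\sim j$ if $Q_i$ meets $Q_j$. In that case
$$d(x_i,x_j)<5\rho_i+5\rho_j\le10\rho_j+d(x_i,x_j)/20,$$
so $d(x_i,x_j)<11\rho_j$ and $|\rho_i-\rho_j|<0.11\rho_j$. The radius of $R_i$ therefore lies between $267\rho_j$ and $333\rho_j$, and
$$S_j\subset R_i\subset2S_j\qquad(i\sim j).\tag{2}$$
By (2), doubling and disjointness,
$$\#\{i:i\sim j\}\,\mu(S_j)\le\sum_{i\sim j}\mu(R_i)\lesssim\sum_{i\sim j}\mu(B_i)\le\mu(2S_j)\lesssim\mu(S_j).$$
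So each $Q_j$ meets only boundedly many $Q_i$. Together with (1), this proves (i).

### Step 2. The cutoffs

Let $\varphi_i=\min\{1,(4-d(\cdot,x_i)/\rho_i)_+\}$. This function equals $1$ on $3B_i$, has compact support in $Q_i$, and is $\rho_i^{-1}$-Lipschitz. With $\max\emptyset=0$, put
$$\chi_i=\max_{k\le i}\varphi_k-\max_{k<i}\varphi_k=\Big(\varphi_i-\max_{k<i,\ k\sim i}\varphi_k\Big)_+ .$$
The first expression telescopes, so $\sum_i\chi_i=\sup_k\varphi_k=\mathbf 1_\Omega$. The second shows that $0\le\chi_i\le\varphi_i$. It also shows that $\chi_i$ is $3\rho_i^{-1}$-Lipschitz, because $\rho_k>\rho_i/2$ when $k\sim i$. By the product rule,
$$D(\chi_iu)\le\big(Du+3\rho_i^{-1}|u|\big)\mathbf 1_{Q_i}\qquad\text{for }u\in W^{1,1}_{\rm loc}.\tag{3}$$

### Step 3. One inequality, used twice

If a ball $B$ meets $F$, then
$$\sup_{t\ge1}\langle Df\rangle_{q,tB}\le\inf_B\mathcal M_q(Df)\le\alpha .$$
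This bounds the right-hand sides of (H1)–(H3) for $B=R_i$ and for $B=S_j$. Define
$$a_i=A_{R_i}f,\qquad c_j=A_{S_j}f,\qquad b_i=\chi_i(f-a_i).$$

Apply (3) to $u=f-a_i$. Since $q<r$, (H1) and (H2) give
$$\langle Db_i\rangle_{q,R_i}\le\langle Df\rangle_{q,R_i}+\langle Da_i\rangle_{r,R_i}+3\rho_i^{-1}\langle f-a_i\rangle_{q,R_i}\lesssim\alpha .$$
As $\operatorname{supp}b_i\subset Q_i$ and $\mu(R_i)\lesssim\mu(Q_i)$, this proves (ii).

Now apply (3) to $u=c_j-a_i$, where $i\sim j$. By (2), we have $S_j\subset R_i$ and $\mu(R_i)\le C_D\,\mu(S_j)$, and (H3) applies with $B=S_j$, $B'=R_i$. Using (H2) as well, we get
$$\big\langle D\big(\chi_i(c_j-a_i)\big)\big\rangle_{r,S_j}\le\langle Dc_j\rangle_{r,S_j}+C_D\langle Da_i\rangle_{r,R_i}+3\rho_i^{-1}\langle c_j-a_i\rangle_{r,S_j}\lesssim\alpha .\tag{4}$$

### Step 4. The good part

By Hölder's inequality, (ii) and (i),
$$\sum_i\|Db_i\|_1\lesssim\alpha\sum_i\mu(Q_i)<\infty .$$
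So the pointwise finite sum $\sum_ib_i$ converges in $W^{1,1}$, and $g:=f-\sum_ib_i$ belongs to $W^{1,1}_{\rm loc}$. It remains to bound the function $Dg$.

On $F$, every $b_i$ vanishes together with its gradient, so the same holds almost everywhere for their sum. Hence $Dg=Df\le\alpha$ a.e. on $F$, and
$$\|Dg\|_{L^r(F)}\le\alpha^{1-p/r}\|Df\|_p^{p/r}.\tag{5}$$

On the open set $Q_j$ we have $\sum_{i\sim j}\chi_i=1$, and so
$$g=\sum_{i\sim j}\chi_ia_i=c_j-\sum_{i\sim j}\chi_i(c_j-a_i).$$
The sum has boundedly many terms. Therefore (H2) and (4) give
$$\|Dg\|_{L^r(Q_j)}\lesssim\alpha\,\mu(S_j)^{1/r}\lesssim\alpha\,\mu(B_j)^{1/r}.$$
Take the $\ell^r$ norm in $j$. The $Q_j$ cover $\Omega$, and the $B_j$ are disjoint subsets of $\Omega$, so
$$\|Dg\|_{L^r(\Omega)}\lesssim\alpha\,\mu(\Omega)^{1/r}.$$
This is the first estimate in (iii). Combined with (1) and (5), it gives the second, and in particular $g\in W^{1,r}$. $\qquad\blacksquare$

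## 4. The homogeneous version

The same proof gives the homogeneous decomposition [BB, Theorem 3.11].

**Proposition.** *The theorem remains true if $Du$ means $|\nabla u|$ throughout, and each $W^{1,s}$ is replaced by $\{u\in W^{1,1}_{\rm loc}:|\nabla u|\in L^s\}$.*

*Proof.* Inequality (3) still holds. The only point that changes is the convergence of $\sum_i b_i$ in Step 4, because $\|Db_i\|_1$ no longer controls $\|b_i\|_1$.

By (H1), Hölder's inequality and doubling, $\|b_i\|_1\lesssim\alpha\rho_i\,\mu(Q_i)$. Let $U$ be a bounded open set. If $x\in Q_i\cap U$, then $\rho_i\le\rho(x)+\rho_i/20$, so $\rho_i\le2\sup_U\rho$. Hence
$$\sum_i\big(\|b_i\|_{L^1(U)}+\|\nabla b_i\|_{L^1(U)}\big)\lesssim\alpha\Big(1+\sup_U\rho\Big)\sum_i\mu(Q_i)<\infty .$$
The series thus converges in the ordinary space $W^{1,1}_{\rm loc}$, which is all that Step 4 requires. $\qquad\blacksquare$
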